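\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of Edmonds' Branching Theorem\\ for Digraphs without Forward-infinite Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds' branching theorem gives a cut condition for a finite digraph to have $k$ edge-disjoint spanning branchings with prescribed root sets. A.~Joó proved that the same condition is necessary and sufficient in every digraph that has no forward-infinite path. We give a short, self-contained proof of Joó's theorem. Its main point is that the subproblem inside a tight set is smaller than the original problem when size is measured by ordinal ranks of paths. Neither Menger's theorem nor the finite case of Edmonds' theorem is used.
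\end{abstract}

\section{Notions and notation}

Digraphs can be of any cardinality and can have parallel edges and loops. For a vertex set $X$ of a digraph $D$, the subgraph induced by $X$ is $D[X]$, and $\varrho_D(X)\in\mathbb N\cup\{\infty\}$ is the number of edges entering $X$. The head of an edge $e$ is $\mathsf{end}(e)$. Paths are directed and do not repeat vertices. They are finite unless we say otherwise, and a single vertex counts as a path. A path \emph{from $X$ to $Y$} meets $X$ exactly in its first vertex and $Y$ exactly in its last vertex. A \emph{forward-infinite path} has the form $v_0\to v_1\to\cdots$, and a \emph{backward-infinite path} has the form $\cdots\to v_1\to v_0$.

A \emph{branching} with \emph{root set} $R$ is a digraph in which the vertices of $R$ have indegree $0$, all other vertices have indegree $1$, and every vertex is reachable from $R$. A \emph{$k$-branching} in $D$ is a tuple $\mathcal B=(\mathcal B_0,\dots,\mathcal B_{k-1})$ of edge-disjoint branchings in $D$. Deleting all their edges from $D$ leaves the digraph $D-\mathcal B$. An \emph{extension} of $\mathcal B$ is a $k$-branching $\mathcal C$ in $D$ such that each $\mathcal C_i$ contains $\mathcal B_i$ and has the same root set. It is \emph{spanning} if each $\mathcal C_i$ contains every vertex of $D$.

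\section{Introduction}

Edmonds \cite{edmonds} determined when a finite digraph has edge-disjoint spanning branchings with given root sets: every nonempty vertex set must be entered by at least as many edges as there are root sets that it misses. Lovász \cite{lovasz} found a short proof, which grows a branching edge by edge and controls the cuts by submodularity. The theorem fails for infinite digraphs, even locally finite ones, by a construction of Aharoni and Thomassen \cite{at}. Gollin and Heuer \cite{gh} obtained a version for locally finite digraphs by relaxing the notion of an arborescence.

For ordinary branchings, the theorem survives if either kind of one-way infinite path is excluded. The backward case is an unpublished result of Thomassen, generalized in \cite{joo2}. The forward case, which is our subject, is due to Joó \cite{joo1}, who later extended it to matroid-rooted digraphs \cite{joo3}.

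The main lemma of \cite{joo1} says that a given branching can be made to reach a given vertex without losing the cut condition. It is proved there by contradiction. An infinite sequence of extensions is built together with a nested sequence of tight sets, using an intersection property of these sets. After the indegrees of the sets have stabilized, Menger's theorem provides edge-disjoint paths between consecutive sets. These path systems are then glued together to give a forward-infinite path.

We replace this whole construction by one induction. If an edge cannot be added to the branching, then it enters a tight set, and we apply the induction hypothesis inside that set. The obstacle to such an argument, pointed out in \cite{joo1}, is that the subproblem may have the same cardinality as the original problem. However, in the subproblem one of the root sets has moved forward along a path, and this lowers its ordinal rank. As we compare the ranks lexicographically, we need to follow only one root set along one path. This is why no system of edge-disjoint paths is needed.

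The other ingredients are known. The single-edge steps and the use of submodularity come from \cite{lovasz}. Passing to a subproblem on a tight set is a standard device in the finite theory, and a matroid version of it appears in \cite{joo3}. The rank is the usual rank in a well-founded tree \cite{kechris}. From \cite{joo1} we take the reduction to a lemma about reaching one vertex, as well as the idea that handles limits: a vertex added to one branching should also be added to all the others. We express this idea as an application of Zorn's lemma.

\section{Main result}

\begin{thm}[Joó \cite{joo1}]\label{main}
Let $k\in\mathbb N$, and let $\mathcal B$ be a $k$-branching in a digraph $D=(V,A)$, with $\mathcal B_i=(V_i,A_i)$. Assume that $D-\mathcal B$ has no forward-infinite path. Then $\mathcal B$ has a spanning extension if and only if
\begin{equation}\label{cut}
\varrho_{D-\mathcal B}(X)\geq|\{i: V_i\cap X=\varnothing\}|\qquad\text{for every nonempty }X\subseteq V.
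\end{equation}
\end{thm}

When each $\mathcal B_i$ consists of the same single vertex, the theorem reads as follows.

\begin{cor}
Let $D$ be a digraph with no forward-infinite path, let $s\in V(D)$, and let $k\in\mathbb N$. If at least $k$ edges enter every nonempty subset of $V(D)\setminus\{s\}$, then $D$ has $k$ edge-disjoint spanning branchings with root set $\{s\}$.
\end{cor}

While extending the branchings we only need to know their vertex sets and the unused edges. Accordingly, a \emph{system} $S=(G;U_0,\dots,U_{k-1})$ consists of a digraph $G$ and sets $U_i\subseteq V(G)$. For nonempty $X\subseteq V(G)$ put
\[
p_S(X)=\varrho_G(X)-|\{i:U_i\cap X=\varnothing\}|.
\]
The system is \emph{good} if $p_S(X)\geq0$ for all such $X$, and $X$ is \emph{tight} if $p_S(X)=0$. If an edge $e$ leaves $U_j$, then the \emph{$j$-step along $e$} deletes $e$ from $G$ and adds $\mathsf{end}(e)$ to $U_j$.

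Thus (\ref{cut}) says that $S(\mathcal B)=(D-\mathcal B;V_0,\dots,V_{k-1})$ is good. A $j$-step in $S(\mathcal B)$ amounts to adding an edge and its head to $\mathcal B_j$, which gives an extension of $\mathcal B$.

\begin{lem}\label{reach}
Let $S=(G;U_0,\dots,U_{k-1})$ be a good system such that $G$ has no forward-infinite path. For every $j<k$ and $v\in V(G)$, some finite sequence of $j$-steps turns $S$ into a good system whose $j$-th set contains $v$.
\end{lem}

\subsection{Basic tools}

\begin{prop}\label{basic}
Let $S=(G;U_0,\dots,U_{k-1})$ be a system.
\begin{enumerate}
\item[(a)] If $X\cap Y\neq\varnothing$, then $p_S(X)+p_S(Y)\geq p_S(X\cap Y)+p_S(X\cup Y)$.
\item[(b)] If $S$ is good, then every vertex of $G$ is reachable from every $U_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Each edge is counted in $\varrho_G(X)+\varrho_G(Y)$ at least as often as in $\varrho_G(X\cap Y)+\varrho_G(X\cup Y)$. A set $U_i$ that misses one of $X,Y$ misses $X\cap Y$, and if it misses both, then it also misses $X\cup Y$.

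(b) The set $X$ of vertices not reachable from $U_i$ misses $U_i$, and no edge enters it. If it were nonempty, we would have $p_S(X)<0$.
\end{proof}

Let $G$ have no forward-infinite path. Then a path cannot be prolonged forever, so well-founded recursion assigns to each path $P$ of $G$ an ordinal \emph{rank}
\[
r_G(P)=\sup\{r_G(P')+1: P'\text{ is a path of $G$ obtained by appending one edge to }P\},
\]
where $\sup\varnothing=0$. In particular every vertex has a rank. For $U\subseteq V(G)$ put $r_G(U)=\sup_{u\in U}r_G(u)$.

\begin{prop}\label{rank}
Let $G$ have no forward-infinite path, let $H$ be a subgraph of $G$, and let $U\subseteq V(G)$.
\begin{enumerate}
\item[(a)] $r_H(U\cap V(H))\leq r_G(U)$.
\item[(b)] If $U\cap V(H)=\varnothing$ and $x$ is the last vertex of a path of $G$ from $U$ to $V(H)$, then $r_H(x)<r_G(U)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be a path of $G$ that meets $V(H)$ exactly in its last vertex $x$. For every path $Q$ of $H$ starting at $x$, the concatenation $PQ$ is a path of $G$. Induction on $r_H(Q)$ therefore gives $r_H(Q)\leq r_G(PQ)$, and in particular $r_H(x)\leq r_G(P)$. For (a), let $P$ be a single vertex of $U\cap V(H)$. In (b), the given path $P$ properly prolongs its first vertex $u\in U$, so $r_G(P)<r_G(u)\leq r_G(U)$.
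\end{proof}

\subsection{Proof of the main Lemma}\label{lemmaproof}

By symmetry let $j=0$. Take a shortest path $P$ from $U_0$ to $v$, which exists by Proposition \ref{basic}(b), and let $d$ be its number of edges. We use induction on
\[
\mu(S,v)=\bigl(r_G(U_1),\dots,r_G(U_{k-1}),\,d\bigr)
\]
in the lexicographic order, which well-orders the $k$-tuples of ordinals. If $d=0$, no step is needed. Otherwise let $e$ be the first edge of $P$, and let $w=\mathsf{end}(e)$.

\emph{It suffices to turn $S$, by finitely many $0$-steps, into a good system $S'$ whose $0$-th set $U_0'$ contains $w$.} Indeed, all deleted edges end in $U_0'$, so the part of $P$ from its last vertex in $U_0'$ to $v$ survives, and it has fewer than $d$ edges. The ranks of $U_1,\dots,U_{k-1}$ do not increase, by Proposition \ref{rank}(a). Hence $\mu(S',v)<\mu(S,v)$, and the induction hypothesis finishes the proof.

If the $0$-step along $e$ gives a good system, we take it as $S'$. Otherwise this step makes $p(X)$ negative for some $X$. Then $X$ is tight in $S$, and $e$ enters $X$, so $w\in X$. Moreover $X$ meets $U_0$, since otherwise the step would lower both terms of $p(X)$ by one. Thus the set $J=\{i:U_i\cap X=\varnothing\}$ satisfies
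\[
0\notin J\qquad\text{and}\qquad |J|=\varrho_G(X)\geq1.
\]
Let $m=\min J$. By Proposition \ref{basic}(b) there is a path from $U_m$ to $X$. List the edges entering $X$ as $(e_i)_{i\in J}$ so that $e_m$ is the last edge of this path, and define
\[
T=(G[X];W_0,\dots,W_{k-1}),\qquad
W_i=\begin{cases}\{\mathsf{end}(e_i)\}&\text{if }i\in J,\\ U_i\cap X&\text{if }i\notin J.\end{cases}
\]
Then
\begin{equation}\label{same}
p_T(Y)=p_S(Y)\qquad\text{for every nonempty }Y\subseteq X,
\end{equation}
because passing from $S$ to $T$ lowers both terms of $p(Y)$ by $|\{i\in J:\mathsf{end}(e_i)\in Y\}|$. So $T$ is good. Proposition \ref{rank} gives
\begin{equation}\label{drop}
r_{G[X]}(W_i)\leq r_G(U_i)\quad(i\notin J)\qquad\text{and}\qquad r_{G[X]}(W_m)<r_G(U_m).
\end{equation}
As $m=\min J\geq 1$, it follows that $\mu(T,w)<\mu(S,v)$. By induction, finitely many $0$-steps turn $T$ into a good system $T'$ whose $0$-th set contains $w$.

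Since $W_0=U_0\cap X$, the same steps can be made in $S$. Let $S'$ be the result. It remains to check that $S'$ is good. The steps use only edges of $G[X]$, and $X$ already meets $U_0$. Hence $p_{S'}(Y)=p_S(Y)\geq0$ whenever $Y\cap X=\varnothing$ or $Y\supseteq X$. In particular $p_{S'}(X)=0$. Also, $T'$ arises from $S'$ just as $T$ arose from $S$, so the count behind (\ref{same}) gives $p_{S'}(Y)=p_{T'}(Y)\geq0$ for nonempty $Y\subseteq X$. Finally, for any $Y$ that meets $X$, Proposition \ref{basic}(a) now yields
\[
p_{S'}(Y)=p_{S'}(X)+p_{S'}(Y)\geq p_{S'}(X\cap Y)+p_{S'}(X\cup Y)\geq0.
\]
This proves Lemma \ref{reach}.\qed

\subsection{Proof of the Theorem}\label{thmproof}

Suppose that $\mathcal C$ is a spanning extension of $\mathcal B$ and that $X\neq\varnothing$. For each $V_i$ that misses $X$, some edge of $\mathcal C_i$ enters $X$. These edges are distinct and lie in $D-\mathcal B$, so (\ref{cut}) holds.

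Conversely, assume (\ref{cut}). Call a vertex \emph{full} in an extension $\mathcal C$ of $\mathcal B$ if it belongs to every $\mathcal C_i$. Call an edge of $\mathcal C$ \emph{new} if it is not in $\mathcal B$, and call $\mathcal C$ \emph{closed} if all its new edges end in full vertices. If $\mathcal C$ is closed, then $S(\mathcal C)$ is good. Indeed, a set containing a full vertex misses no $\mathcal C_i$. Any other nonempty set $X$ is entered by no new edge, so $p_{S(\mathcal C)}(X)\geq p_{S(\mathcal B)}(X)\geq0$.

The coordinatewise union of a nonempty chain of extensions is an extension, and it is closed if all members of the chain are. As $\mathcal B$ itself is closed, Zorn's lemma gives a maximal closed extension $\mathcal C^0$. Suppose that some vertex $v$ is not full in $\mathcal C^0$.

By repeated use of Lemma \ref{reach}, we can make any finite set of vertices full by adding finitely many edges and keeping the system good. In this way extend $\mathcal C^0$ to $\mathcal C^1$ so that $v$ is full. For $n\geq1$, extend $\mathcal C^n$ to $\mathcal C^{n+1}$ so that the heads of the finitely many edges added to $\mathcal C^0$ so far are full. The union of the $\mathcal C^n$ is a closed extension in which $v$ is full, contrary to the maximality of $\mathcal C^0$. Hence $\mathcal C^0$ is spanning, and Theorem \ref{main} is proved.\qed

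\section{On packing infinitely many branchings}

Theorem \ref{main} is false for infinitely many branchings \cite[Section 4]{joo1}. It remains false if every vertex is required to be reachable from the sets $V_i$ by edge-disjoint paths \cite[Section 3.3]{joo3}. However, a remark in \cite{joo1} states that it holds if each vertex is missed by only finitely many branchings. For finite $k$, the main theorem of \cite{joo3} also permits forward-infinite paths that meet every $V_i$. Our proof covers both variants after a change of the induction parameter.

\begin{thm}
Let $\mathcal B=(\mathcal B_i)_{i\in I}$ be any family of edge-disjoint branchings in $D$, with vertex sets $V_i$. Assume that each vertex lies in all but finitely many $V_i$, and that each forward-infinite path of $D-\mathcal B$ meets every $V_i$. Then $\mathcal B$ has a spanning extension if and only if (\ref{cut}) holds.
\end{thm}

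\begin{proof}
We work with systems $(G;(U_i)_{i\in I})$ that satisfy the two assumptions. These are preserved by steps, by taking extensions, and by passing from $S$ to $T$. A nonempty set misses only finitely many $U_i$, so $p_S$ is well defined and Proposition \ref{basic} holds. Making a vertex full still takes finitely many applications of Lemma \ref{reach}, so Section \ref{thmproof} is unchanged.

It remains to justify the two uses of the induction hypothesis in Section \ref{lemmaproof}, for $S'$ and for $T$. Order $I$ linearly, and write $0$ for the index $j$. Note that $T$ can be built with any choice of $m\in J$, and that (\ref{same}) and (\ref{drop}) hold for every choice.

First fix an index $a\neq0$, and consider the systems in which $G$ has no forward-infinite path and $U_a$ is a singleton, say $\{x\}$. Let $i_1<\dots<i_n$ list the indices $i\neq0$ with $x\notin U_i$, and replace $\mu$ by
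\[
\bigl(r_G(U_a),\,n,\,r_G(U_{i_1}),\dots,r_G(U_{i_n}),\,d\bigr).
\]
Such sequences are lexicographically well-ordered, because the second entry determines the length. Passing to $S'$ lowers the sequence as before. For $T$ there are two cases.
\begin{itemize}
\item If $x\notin X$, choose $m=a$. Then $W_a$ is a singleton, and the first entry drops.
\item If $x\in X$, choose $m=\min J$. Then $W_a=\{x\}$, and the first entry does not increase. Since $J\subseteq\{i_1,\dots,i_n\}$, the list of indices for $T$ is contained in the list for $S$. Either $n$ drops, or the two lists agree and the sequence drops by (\ref{drop}).
\end{itemize}
This proves the lemma for these systems.

For a general system use induction on $d$ alone, which takes care of $S'$. The set $X$ misses $U_m$, so $G[X]$ has no forward-infinite path. Also $W_m$ is a singleton and $m\neq0$. Hence the case already proved applies to $T$.
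\end{proof}

\end{document}
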